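\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

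\title[Anyons at high energy]{The high-energy spectrum of anyons in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the eigenvalues of $N\geq3$ ideal anyons in a harmonic trap near energy $E$, apart from a proportion $O(E^{-1+\varepsilon})$ of them. They lie within $O(E^{-\infty})$ of the linear levels predicted by semiclassical quantization, and we find the asymptotic size of each cluster. Then we show that the exponent $-1$ is optimal: diffraction by two different pairs of particles puts a proportion at least $c/E$ of the eigenvalues between these levels.
\end{abstract}

\section{Introduction}

We study the large eigenvalues of the Hamiltonian of $N\geq3$ anyons with statistics parameter $\alpha\in\RR$ in a harmonic trap:
\[
H=\frac12\Big(\frac1i\nabla+\alpha\nabla\Theta\Big)^2+\frac12|x|^2,\qquad \Theta(x)=\sum_{i<j}\arg(x_i-x_j),
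\]
on $X=\{x\in\CC^N: x_i\neq x_j\text{ for }i\neq j\}$. Each particle sees the others as Aharonov--Bohm solenoids. We take the Friedrichs extension and write $E_1\leq E_2\leq\cdots$ for its eigenvalues on permutation symmetric functions. The number of $E_j$ in a set $J$, with multiplicity, is denoted by $\cN(J)$.

Semiclassical quantization predicts that the spectrum consists of the \emph{linear levels}
\[
\Lambda=\ZZ+\alpha\cK,\qquad \cK=\{-M,-M+2,\dots,M\},\qquad M=\tfrac12N(N-1).
\]
Our main result says how far this prediction is true. Let $a_1,\dots,a_N,b_1,\dots,b_N$ be independent standard complex Gaussian variables, and put
\begin{equation}\label{weights}
\omega_k=\operatorname{Prob}\Big(\sum_{i<j}\sgn\big(|a_i-a_j|-|b_i-b_j|\big)=k\Big),\qquad
\omega(t)=\sum_{k\in\cK:\ \alpha k-t\in\ZZ}\omega_k .
\end{equation}

\begin{theorem}\label{main}
Let $N\geq3$, $\alpha\in\RR$ and $\varepsilon,\nu>0$. The following hold as $n\to\infty$ through the integers.
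\begin{enumerate}
\item The number of $E_j\in[n,n+1)$ with $\dist(E_j,\Lambda)>n^{-\nu}$ is $O(n^{2N-2+\varepsilon})$.
\item For each $t\in\Lambda$, the number of $E_j$ with $|E_j-n-t|\leq n^{-\nu}$ is
\[
\big(\omega(t)+o(1)\big)\frac{n^{2N-1}}{N!\,(2N-1)!}.
\]
\item Suppose that $\|\alpha\|=\dist(\alpha,\ZZ)>0$. For every nonempty open interval $I\subset(-M\|\alpha\|,M\|\alpha\|)$ there is $c>0$ such that $\cN(n+I)\geq c\,n^{2N-2}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
All the weights $\omega_k$ are positive (Lemma \ref{basepoint}). For three anyons,
\[
\omega_{\pm1}=\frac{3\sqrt3}{16},\qquad \omega_{\pm3}=\frac12-\frac{3\sqrt3}{16};
\]
see the Appendix. Choosing $I$ at a positive distance from $\Lambda$ shows that, for $\alpha\notin\ZZ$, the count in (1) is $n^{2N-2+o(1)}$. We do not determine the factor $n^{o(1)}$.
\end{remark}

The theorem has a consequence for level spacings, which survives reduction by the symmetries of $H$:

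\begin{corollary*}
Sort the eigenvalues in $[n,n+1)$ in any way into $O(n^4)$ classes. Then the proportion of gaps between neighbors in a class that exceed $2n^{-\nu}$ tends to zero, for every $\nu>0$.
\end{corollary*}

The two parts of the spectrum come from two kinds of classical orbits. Every orbit of the oscillator has period $2\pi$, and during a period each relative position $x_i-x_j$ goes once around an ellipse. If no ellipse is degenerate, the orbit has holonomy $e^{-2\pi i\alpha k}$, where $k\in\cK$ is the sum of the orientations. This gives the linear levels. If an ellipse degenerates to a segment, two particles collide and the wave is diffracted. A single colliding pair only splits the wave according to the sign of its angular momentum, and each part still belongs to a linear level. New eigenvalues appear when two pairs with a common particle collide along the same orbit, because their angular momenta do not commute.

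For the proof we apply the monodromy operator $U=e^{-2\pi iH}$ to wave packets. We first show that a free wave with large relative angular momentum of a given sign passes a collision on one side only, even when its distance to the collision is far smaller than the width of a packet. Such a wave is turned into an anyonic one by a moving gauge transformation. The piece of a packet that this argument misses is small, and integrating its mass over phase space gives (1). The traces of the powers of $U$ give (2). For (3) we compose the successive diffractions along an orbit with two colliding pairs. In the limit we obtain a product of functions of $\sgn y$ and $\sgn D_y$, whose spectrum is an arc.

The spectrum of two trapped anyons is explicit \cite{LM}. For $N\geq3$ there are families of exact eigenvalues, going back to Wu \cite{Wu}, all with slope $\pm M$ in $\alpha$. The remaining eigenvalues, Wu's ``missing states'', have been computed numerically at low energy \cite{SVZ1,MLBB} and depend nonlinearly on $\alpha$. We refer to \cite{DMV,Lun} for surveys. The levels $\Lambda$ were derived by formal semiclassical arguments by Illuminati--Ravndal--Ruud \cite{IRR}, Sporre--Verbaarschot--Zahed \cite{SVZ2} and Date \cite{Date}. The rule that the slope is the sum of the orientations of the pairs is stated by Mashkevich \cite{Mas}, who also counted three-anyon branches according to their total change between $\alpha=0$ and $\alpha=1$. Date--Murthy--Vathsan \cite{DMV} discuss the discrepancy between the semiclassical and the numerical levels, and conjecture that diffractive contributions are needed to correct the former.

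For smooth operators with periodic classical flow, eigenvalue clusters were described by Duistermaat--Guillemin \cite{DG}, Weinstein \cite{Wei} and Colin de Verdi\`ere \cite{CdV}. Part (2) is a theorem of their type. Composing one operator for each diffraction along a closed orbit is the method of Hillairet \cite{Hil} and Ford--Wunsch \cite{FW} for cone points. Yang \cite{Yang} carried it out for fixed solenoids, removing the other fluxes at each step by a local gauge transformation. Section \ref{multiple} uses both devices. Our diffractions are in the forward direction, which for cone points is analyzed in \cite{FHH}. The operator $e^{-i\pi\alpha\sgn L}$ that describes them is familiar from Aharonov--Bohm scattering \cite{Rui}, and products of cutoffs in position and frequency are classical \cite{LW}.

To our knowledge, Theorem \ref{main} is the first proof of the semiclassical description for more than two anyons, and the first determination of how many eigenvalues escape it. It holds for every $N$ and requires no smallness of $\alpha$.

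\section{Preliminaries}

In this section we collect what we need about $H$, its classical orbits and free wave packets. Norms and traces are those of $L^2(\CC^N)$, with no symmetry imposed.

\subsection{Operators and domains}

The operator $H$ is the Friedrichs extension from $C_c^\infty(X)$. It commutes with the orthogonal projection $P$ onto symmetric functions. Let $H_0=\frac12(-\Delta+|x|^2)$, so that $e^{-2\pi iH_0}=\mathrm{Id}$. Wherever a smooth determination of $\Theta$ has been chosen,
\begin{equation}\label{gauge}
H=e^{-i\alpha\Theta}H_0\,e^{i\alpha\Theta}.
\end{equation}
We use the diamagnetic inequality
\begin{equation}\label{dia}
|e^{-tH}f|\leq e^{-tH_0}|f|,\qquad t>0.
\end{equation}
For the Dirichlet problem on a relatively compact open subset of $X$ it follows from the Feynman--Kac--It\^o formula \cite{Sim}. It passes to $H$ by exhausting $X$ and using monotone convergence of forms. In particular $H$ has discrete spectrum.

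\begin{lemma}\label{monotone}
For every bounded set $J\subset\RR$ we have $\cN(J+1)\geq\cN(J)$.
\end{lemma}

\begin{proof}
Separating the center of mass writes $H$ as the tensor sum of a planar oscillator and a relative Hamiltonian, and $P$ acts on the second factor only. The oscillator has the eigenvalue $l\geq1$ with multiplicity $l$. Hence $\cN(J)=\sum_{l\geq1}l\,\cN_{\mathrm{rel}}(J-l)$, where $\cN_{\mathrm{rel}}$ counts symmetric relative eigenstates, and the claim follows.
\end{proof}

\subsection{Collision geometry}

Write points of phase space as $w=(x,\xi)\in\CC^N\times\CC^N$, and set $a=(x-i\xi)/2$, $b=(x+i\xi)/2$. The classical flow $w\mapsto w(t)$ of $H_0$ is the isometry given by
\[
x(t)=ae^{it}+be^{-it},\qquad \xi(t)=i(ae^{it}-be^{-it}),
\]
and the energy is $|w|^2/2=|a|^2+|b|^2$.

The letters $p,q,q'$ denote pairs of particles. For $p=(i,j)$, $i<j$, put $x_p=(x_i-x_j)/\sqrt2$, and likewise for other vectors. Then $x_p$ is the first coordinate in an orthogonal splitting $\CC^N=\CC\oplus\CC^{N-1}$. Define
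\[
\ell_p=|a_p|^2-|b_p|^2,\qquad r_p=\big||a_p|-|b_p|\big|,\qquad A_p=|a_p|+|b_p|,\qquad \sigma(w)=\sum_p\sgn\ell_p .
\]
Thus $r_p$ and $A_p$ are the semiaxes of the ellipse $x_p(t)$, and $\ell_p$ is its angular momentum. The flow of $\ell_p$ is the rotation $\cR_s$ that multiplies $x_p$ and $\xi_p$ by $e^{is}$. It commutes with the classical flow. The Weyl quantization of $\ell_p$ is $L_p=-i\,\partial/\partial(\arg x_p)$, which has integer spectrum, commutes with $H_0$ and satisfies $|L_p|\leq H_0$.

\begin{lemma}\label{basepoint}
The function $\sigma$ takes each value in $\cK$ on a nonempty open set. Moreover, let $p=(1,2)$, $q=(2,3)$, and let $k\in\cK$ with $|k|\leq M-2$. There is a point $w_0$ such that
\begin{enumerate}
\item $\ell_p=\ell_q=0$, the other $\ell_{q'}$ are nonzero, and their signs add up to $k$;
\item $x_p(t)=0$ exactly for $t\in\frac\pi4+\pi\ZZ$, and $x_q(t)=0$ exactly for $t\in\frac{3\pi}4+\pi\ZZ$;
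\item the Poisson bracket $\{\ell_p,\ell_q\}$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\ell_{q'}$ are irreducible, pairwise nonproportional polynomials, so any two of their zero sets meet in codimension at least two. They are all positive if $b=0$ and the $a_j$ are distinct, and all negative in the opposite situation. A generic path between such points crosses the zero sets one at a time. This proves the first claim.

For the second, choose the first three particles so that
\[
a_p=1,\quad b_p=-i,\qquad a_q=1+i,\quad b_q=-1+i .
\]
Then $\ell_p=\ell_q=0$ and (2) holds. The pair $(1,3)$ has amplitudes $2+i$ and $-1$, so $\ell_{(1,3)}>0$. The derivative of $\ell_q$ along the flow of $\ell_p$ is $\im(a_p\bar a_q-b_p\bar b_q)=-2$, which gives (3). Complex conjugation of $w$ preserves (2) and (3) and reverses the sign of $\ell_{(1,3)}$. Finally, keep these three particles fixed and apply the path argument to the variables $(a_j,b_j)_{j\geq4}$. The signs of the remaining $M-3$ pairs can be given any sum in $\{-(M-3),-(M-5),\dots,M-3\}$.
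\end{proof}

\subsection{Propagation of wave packets}

Let $E\to\infty$ be a large parameter. Fix $0<\varepsilon<1/10$ and put $\rho=E^\varepsilon$. A quantity is \emph{negligible} if it is $O(E^{-l})$ for every $l$. All estimates are uniform for $w$ in a ball $|w|\leq C\sqrt E$.

Let $T(w)u(y)=e^{i\xi\cdot(y-x)}u(y-x)$, with the real scalar product, and let $dw=(2\pi)^{-2N}dx\,d\xi$. The coherent states $\gamma_w=T(w)\gamma$, where $\gamma(y)=\pi^{-N/2}e^{-|y|^2/2}$, satisfy
\begin{equation}\label{coherent}
v=\int\la v,\gamma_w\ra\gamma_w\,dw,\qquad e^{-itH_0}\gamma_w=c\,\gamma_{w(t)}\ \ (|c|=1),\qquad e^{-isL_p}\gamma_w=\gamma_{\cR_sw}.
\end{equation}

\begin{definition}
A bounded family $v=v_E$ in $L^2$ is \emph{localized in} $W\subset\{|w|\leq C\sqrt E\}$ if $|\la v,\gamma_w\ra|\leq C_l(E+|w|)^{-l}$ for all $w\notin W$ and all $l$.
\end{definition}

By \eqref{coherent}, such a $v$ is a Schwartz function and $e^{-itH_0}v$ is localized in $W(t)$. The function $v$ and its derivatives, with any polynomial weight, are negligible in $L^2$ on the set of points at distance at least $\rho$ from the $x$-projection of $W$. The same holds for the Fourier transform and the $\xi$-projection.

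Next we cut off the angular momentum. Fix a smooth $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a pair $p$ and $\rho^2\leq\mu\leq E$, let
\[
Q_\pm=\chi(\pm L_p/\mu)\big(1-\chi(|L_p|/E^2)\big).
\]

\begin{lemma}\label{cutoff}
If $v$ is localized in $W$, then $Q_\pm v$ is localized in $\bigcup_{|s|\leq\rho/\mu}\cR_sW$, and
\[
\|v-Q_+v-Q_-v\|\leq\|\one_{|L_p|\leq2\mu}v\|+O(E^{-\infty}).
\]
\end{lemma}

\begin{proof}
By Fourier series, $Q_\pm=\int_{-\pi}^\pi k_\pm(s)e^{-isL_p}ds$ with $|k_\pm|\leq CE^2$. Summation by parts gives $|k_\pm(s)|\leq C_l\mu^{1-l}|s|^{-l}$ for $l\geq1$, which is negligible for $|s|\geq\rho/\mu$. The first claim now follows from \eqref{coherent}. The second follows because $\one_{H_0\geq E^2}v$ is negligible.
\end{proof}

Finally, fix $g\in C_c^\infty(B(0,1))$ with $\|g\|=1$, and let $G=\{x:\min_q|x_q|>2\}$. For $x\in G$ choose a determination of $\Theta$ on the ball $B(x,1)$, and define
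\[
\varphi_w=T(w)g,\qquad \psi_w=e^{-i\alpha\Theta}\varphi_w\in C_c^\infty(X).
\]
The choice only affects a constant phase, which will play no role. The packet $\varphi_w$ is localized in $B(w,\rho)$. By \eqref{gauge}, for all $w$ with $x\in G$,
\begin{equation}\label{energy}
\big\|(H-|w|^2/2)^l\psi_w\big\|\leq C_l(1+|w|)^l .
\end{equation}

\section{Propagation through a single collision}

We first give a criterion under which a free wave is gauge equivalent to an anyonic one. Fix a reference point $w$ and a sign $\sigma_q$ for each pair. Put
\[
c_q(t)=a_qe^{it}\ \text{ if }\sigma_q=+,\qquad c_q(t)=b_qe^{-it}\ \text{ if }\sigma_q=-,
\]
and assume $c_q\neq0$. We cut the $y_q$-plane along the ray through $-c_q(t)$. With $\theta_q^0$ an argument of $c_q(0)$ and $\Arg$ the principal value, set
\[
\theta_q(t,y)=\theta_q^0+\sigma_qt+\Arg\frac{y_q}{c_q(t)},\qquad \Theta_\sigma(t,y)=\sum_q\theta_q(t,y).
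\]
Off the cuts, $\Theta_\sigma$ is a determination of $\Theta$ that is locally independent of $t$. Moreover,
\begin{equation}\label{holonomy}
\Theta_\sigma(t+2\pi,y)=\Theta_\sigma(t,y)+2\pi\sum_q\sigma_q .
\end{equation}
The cut opposite to $c$ has the neighborhood
\[
Z(c)=\{z\in\CC:\ |z|\leq2/E\ \text{ or }\ \re(z\bar c)\leq-|z||c|/\sqrt2\}.
\]

\begin{definition}
Let $v$ be localized and $v(t)=e^{-itH_0}v$. We say that $v$ \emph{avoids the cut of $q$} on a time interval $I$ if $v(t)$ and $\nabla_{y_q}v(t)$ are negligible in $L^2(\{y_q\in Z(c_q(t))\})$, uniformly for $t\in I$.
\end{definition}

\begin{lemma}\label{lift}
If $v$ avoids the cuts of all pairs on a fixed interval $[t_0,t_1]$, then
\[
e^{-i(t_1-t_0)H}\,e^{-i\alpha\Theta_\sigma(t_0)}v(t_0)=e^{-i\alpha\Theta_\sigma(t_1)}v(t_1)+O_{L^2}(E^{-\infty}).
\]
\end{lemma}

\begin{proof}
Choose a smooth $\kappa_0$ on $\CC$ that equals $1$ outside $Z(1)$ and vanishes for $|z|\leq1/E$ and in a sector around the negative axis. We can take its derivatives to be bounded by powers of $E$ and its angular derivative to be bounded. Let $\kappa=\prod_q\kappa_0(y_q\bar c_q(t)/|c_q|)$ and $u=e^{-i\alpha\Theta_\sigma}\kappa v$. Then $u(t)$ is a Schwartz function supported at a positive distance from the collision set, so it lies in the domain of $H$. By \eqref{gauge},
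\[
(i\partial_t-H)u=e^{-i\alpha\Theta_\sigma}[i\partial_t-H_0,\kappa]v.
\]
The right side is negligible by hypothesis, and so is $(1-\kappa)v$. Duhamel's formula concludes the proof.
\end{proof}

The hypothesis is easy to check for a pair that stays far from a collision.

\begin{lemma}\label{far}
Let $v$ be localized in $B(w,R)$ and let $h_q(t)=\re\big(x_q(t)\bar c_q(t)\big)/|c_q|$. If $h_q\geq R+2\rho$ on $I$, then $v$ avoids the cut of $q$ on $I$. If $\sigma_q=\sgn\ell_q$, then $h_q\geq r_q$. If $\ell_q=0$, then $h_q(t)=|x_q(t)|^2/A_q$ for either sign.
\end{lemma}

\begin{proof}
On $Z(c)$ we have $\re(z\bar c)/|c|\leq2/E$. Hence the set $\{y_q\in Z(c_q(t))\}$ is at distance at least $\rho$ from $B(x(t),R)$. The last two statements follow from $x_q(t)=a_qe^{it}+b_qe^{-it}$.
\end{proof}

For a colliding pair we use the cutoffs $Q_\pm$ instead. The point of the next proposition is that $\mu$ may be as small as $\rho^2$, whereas $L_p$ varies by about $A_p$ across a packet.

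\begin{proposition}\label{side}
Let $R\geq\rho$, and suppose that $r_p(w)\leq3R$ and $A_p(w)\geq\rho R$. If $u$ is localized in $B(w,R)$, then $Q_\pm u$ avoids the cut of $p$ with $\sigma_p=\pm$ at all times.
\end{proposition}

\begin{proof}
The reflection $y\mapsto\bar y$ exchanges the two signs, so we consider $v=Q_+u$. The free evolution commutes with $Q_+$ and preserves the hypotheses, so we may take $t=0$. After a rotation we may assume that $a:=a_p$ is positive. Note that $R=o(a)$.

By Lemma \ref{cutoff}, $v$ is localized in $W=\bigcup_{|s|\leq1/\rho}\cR_sB(w,R)$. For $w'\in W$ we have $\arg a_p'=o(1)$ and $|b_p'|\leq|a_p'|+C_1R$. Hence
\[
\re(x_p'\bar a_p')/|a_p'|\geq-C_1R .
\]
Put $C_2=2C_1+2$. If $y_p\in Z(a)$ and $|y_p|\geq C_2R$, then $\re(y_p\bar a'_p)/|a'_p|\leq-|y_p|/2$, and therefore $|y_p-x_p'|\geq R$. So $v$ and its derivatives are negligible there. It remains to treat the bounded set $D=Z(a)\cap\{|y_p|\leq C_2R\}$.

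If $|x_p|\geq(C_2+2)R$, then $|x'_p|\geq(C_2+1)R$ on $W$ and we are done. Otherwise $\xi_p=2ia-ix_p=2ia+O(R)$, and $\xi_p'=2ia+o(a)$ on $W$. The partial Fourier transform $\hat v$ in $y_p$ is then negligible, with any polynomial weight, outside the disc $|\xi'_p-2ia|\leq a/10$. Since the Fourier transform commutes with rotations,
\[
\hat v(\varrho e^{i\vartheta})=\sum_{\mu\leq m\leq2E^2}f_m(\varrho)e^{im\vartheta},
\]
where the $f_m$ take values in $L^2(\CC^{N-1})$. Take a smooth $\eta(\vartheta)$ supported in $|\vartheta-\pi/2|<\pi/8$ and equal to $1$ for $|\vartheta-\pi/2|\leq\pi/16$. Up to an error that is negligible uniformly in $y_p=re^{i\theta}$,
\[
v(re^{i\theta})=\frac1{2\pi}\sum_m\int_0^{3a}f_m(\varrho)\Big(\int\eta(\vartheta)\,e^{i(m\vartheta+\varrho r\cos(\vartheta-\theta))}d\vartheta\Big)\varrho\,d\varrho .
\]
The derivative of the phase is $m+\varrho r\sin(\theta-\vartheta)$. On $D$, either $r\leq2/E$ and $\varrho r=o(1)$, or $|\theta-\pi|\leq\pi/4$ and $\sin(\theta-\vartheta)\geq\sin(\pi/8)$. In both cases this derivative is at least $c(m+\varrho r)$, while the higher derivatives are at most $\varrho r$. The inner integral is therefore $O(m^{-l})$ for every $l$. As $m\geq\rho^2$, the sum is negligible on $D$. Differentiating in $y_p$ only inserts a factor $i\varrho\cos\vartheta$ or $i\varrho\sin\vartheta$.
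\end{proof}

We now apply this to the monodromy operator $U=e^{-2\pi iH}$. Call $w$ \emph{regular} if $r_q\geq3\rho$ for all $q$. Call it \emph{grazing} if, for some pair $p$,
\[
r_p<3\rho,\qquad d:=\min_{q\neq p}r_q\geq\rho^2,\qquad |x_p|\geq\rho^2 .
\]

\begin{proposition}\label{split}
If $w$ is regular, then $U\psi_w=e^{-2\pi i\alpha\sigma(w)}\psi_w+O(E^{-\infty})$. If $w$ is grazing, then $\psi_w=\psi_++\psi_-+\psi_0$, where
\[
U\psi_\pm=e^{-2\pi i\alpha k_\pm}\psi_\pm+O(E^{-\infty})\ \text{ with }k_\pm\in\cK,\qquad
\|\psi_0\|^2\leq C\rho^2\Big(\frac1{A_p}+\frac1d\Big).
\]
\end{proposition}

\begin{proof}
In the regular case take $\sigma_q=\sgn\ell_q$. By Lemma \ref{far}, $\varphi_w$ avoids all cuts, and $\psi_w=e^{-i\alpha\Theta_\sigma(0)}\varphi_w$ up to a constant phase. Apply Lemma \ref{lift} on $[0,2\pi]$, together with \eqref{holonomy} and $e^{-2\pi iH_0}=\mathrm{Id}$.

In the grazing case $A_p\geq|x_p|\geq\rho^2$. Choose $\mu=\rho^2\max(1,A_p/d)$. A rotation $\cR_s$ with $|s|\leq\rho/\mu$ moves $w$ by at most $Cd/\rho$, so $Q_\pm\varphi_w$ is localized in $B(w,d/2)$. Take $\sigma_q=\sgn\ell_q$ for $q\neq p$ and $\sigma_p=\pm$, and denote the resulting phase by $\Theta_\pm$. By Lemma \ref{far} and Proposition \ref{side}, $Q_\pm\varphi_w$ avoids all cuts. Hence
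\[
\psi_\pm=e^{-i\alpha\Theta_\pm(0)}Q_\pm\varphi_w
\]
satisfies the stated equation, with $k_\pm=\pm1+\sum_{q\neq p}\sigma_q$.

We compare the two gauges at time $0$. Since $r_p=o(|x_p|)$, the vector $x_p$ makes an angle at most $\pi/2+o(1)$ with each of $a_p$ and $b_p$. Thus neither cut of $p$ meets the sector $|\Arg(y_p/x_p)|<\pi/4$, and we can choose the constants $\theta_p^0$ so that $\Theta_+(0)=\Theta_-(0)$ there. By Lemma \ref{cutoff}, $\varphi_w$ and $Q_\pm\varphi_w$ are negligible outside this sector. Normalizing $\psi_w=e^{-i\alpha\Theta_+(0)}\varphi_w$, we obtain
\[
\|\psi_w-\psi_+-\psi_-\|\leq\|\one_{|L_p|\leq2\mu}\varphi_w\|+O(E^{-\infty}).
\]
Now $e^{-isL_p}\varphi_w=T(\cR_sw)e^{-isL_p}g$, and $|\cR_sw-w|\geq cA_p|s|$ for $|s|\leq\pi$. So for every integer $m$,
\[
\|\one_{L_p=m}\varphi_w\|^2\leq\frac1{2\pi}\int_{-\pi}^\pi|\la e^{-isL_p}\varphi_w,\varphi_w\ra|\,ds\leq C\int_{\RR}\frac{ds}{(1+A_p|s|)^2}\leq\frac C{A_p}.
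\]
Summing over $|m|\leq2\mu$ gives $\|\psi_0\|^2\leq C\mu/A_p$, as required.
\end{proof}

\section{Propagation through repeated collisions}\label{multiple}

In this section we compute the limit of $U$ near an orbit on which two pairs collide. Fix $k$, $p$, $q$ and $w_0$ as in Lemma \ref{basepoint}. By property (3) there, $\ell_p=\ell_q=0$ defines a smooth submanifold $\Gamma$ of codimension two near $w_0$. Let $Y_p$ and $Y_q$ be the Weyl quantizations of the linear functions $d\ell_p(w_0)$ and $d\ell_q(w_0)$. Define
\[
S_p=e^{-i\pi\alpha\sgn Y_p},\qquad S_q=e^{-i\pi\alpha\sgn Y_q},\qquad V=e^{-2\pi i\alpha k}(S_qS_p)^2 .
\]

\begin{proposition}\label{limit}
Consider sequences $E\to\infty$, $w_E\to w_0$ in $\Gamma$, and $z\to z_0$ in $\CC^{2N}$. Let $w=\sqrt E\,w_E+z$. Then for every integer $j\geq0$,
\[
\la U^jP\psi_w,P\psi_w\ra\longrightarrow\frac1{N!}\la V^jT(z_0)g,T(z_0)g\ra .
\]
\end{proposition}

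\begin{proof}
We use $w^*=\sqrt E\,w_E$ as reference point. Put $t_l=l\pi/2$. On $[t_{l-1},t_l]$ the orbit of $w^*$ has exactly one collision, of the pair $p_l=p$ if $l$ is odd and of $p_l=q$ if $l$ is even. The other pairs stay at distance at least $c\sqrt E$ from a collision, as does $p_l$ at the two endpoints. Let $Q_{l,\pm}$ be the cutoffs for $p_l$ with $\mu=\sqrt E/\rho$, and define
\[
v_0=\varphi_w,\qquad v_l=\big(e^{-i\pi\alpha}Q_{l,+}+e^{i\pi\alpha}Q_{l,-}\big)v_{l-1}.
\]
By Lemma \ref{cutoff}, $v_l$ and $Q_{l,\pm}v_{l-1}$ are localized in $B(w^*,C_l\rho^2)$.

\emph{Step 1: the limit of $v_l$.} Let $T=T(w^*)$. Since $\ell_p$ is quadratic and $\ell_p(w^*)=0$, the operator $E^{-1/2}T^*L_pT$ is the quantization of $d\ell_p(w_E)$ plus $E^{-1/2}L_p$. It converges to $Y_p$ on Schwartz functions, which form a common core. Hence it converges in the strong resolvent sense, and the spectral projections on intervals converge strongly because $Y_p$ has no eigenvalues \cite[Theorems VIII.24 and VIII.25]{RS}. The same holds for $q$. Since $\mu/\sqrt E\to0$, it follows that
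\[
T^*Q_{l,\pm}T\longrightarrow\one_{\pm Y_{p_l}>0}\quad\text{strongly}.
\]
Also $T^*v_0=c_ET(z)g$ with $|c_E|=1$. By induction,
\begin{equation}\label{strong}
\bar c_ET^*v_l\to S_{p_l}\cdots S_{p_1}T(z_0)g,\qquad \|(1-Q_{l,+}-Q_{l,-})v_{l-1}\|\to0 .
\end{equation}

\emph{Step 2: composition.} Let $\cG_l$ be multiplication by
\[
\exp\Big(-i\alpha\sum_{q'}\Arg\frac{y_{q'}}{x^*_{q'}(t_l)}\Big),
\]
where the sum is over all pairs. Normalize $\psi_w=\cG_0\varphi_w$. On $[t_{l-1},t_l]$, give $p_l$ the sign $\pm$, give the other one of $p,q$ the sign $+$, and give each remaining pair the sign of $\ell_{q'}(w_0)$. By Proposition \ref{side} and Lemma \ref{far}, $Q_{l,\pm}v_{l-1}$ avoids all cuts on this interval. On the ball $B(x^*(t_l),c\sqrt E)$, the factor $e^{-i\alpha\Theta_\sigma(t_l)}$ equals its value at $x^*(t_l)$ times $\cG_l$, and similarly at $t_{l-1}$.

We compute the increment of $\Theta_\sigma(t,x^*(t))$ over the interval. If $|a_{q'}|=|b_{q'}|$, the definition of $\theta_{q'}$ shows that $\theta_{q'}(t,x^*(t))$ is constant between collisions and jumps by $\sigma_{q'}\pi$ at each collision. So the increment is $\pm\pi+\beta_l$, where $\beta_l$ is the increment of $\sum_{q'\neq p,q}\arg x^*_{q'}(t)$. Lemma \ref{lift} gives
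\[
e^{-i\pi H/2}\,\cG_{l-1}e^{-it_{l-1}H_0}Q_{l,\pm}v_{l-1}
=e^{-i\alpha(\pm\pi+\beta_l)}\,\cG_le^{-it_lH_0}Q_{l,\pm}v_{l-1}+O(E^{-\infty}).
\]
We add the two signs, use \eqref{strong}, and iterate. Four consecutive $\beta_l$ add up to $2\pi k$, and $\cG_{4j}=\cG_0$. Hence
\[
U^j\psi_w=e^{-2\pi i\alpha kj}\,\cG_0v_{4j}+o(1).
\]
Together with \eqref{strong}, this shows that $\la U^j\psi_w,\psi_w\ra\to\la V^jT(z_0)g,T(z_0)g\ra$.

A nontrivial permutation moves the support of $\psi_w$ to distance at least $c\sqrt E$ from $x^*$, where $v_{4j}$ is negligible. So only the identity contributes to the limit of $\la U^j\psi_w,P\psi_w\ra=\la U^jP\psi_w,P\psi_w\ra$.
\end{proof}

\begin{lemma}\label{arc}
The spectrum of $V$ is $\{e^{-2\pi i(\alpha k+t)}:|t|\leq2\|\alpha\|\}$.
\end{lemma}

\begin{proof}
The commutator $[Y_p,Y_q]$ is a nonzero constant. After conjugation by a metaplectic operator, $Y_p=y$ and $Y_q=\beta D_y$, where $y$ is one real coordinate and $\beta\neq0$. Put $s_1=\sgn y$, $s_2=\sgn(\beta D_y)$ and $F=S_qS_p$. Then
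\[
F+F^*=2\cos^2\pi\alpha-\sin^2\pi\alpha\,(s_1s_2+s_2s_1).
\]
The operator $s_1s_2+s_2s_1$ has norm at most $2$ and commutes with $s_1$. On $y>0$ it has the kernel $\pm\frac{2i}\pi\,\mathrm{p.v.}\,(y-y')^{-1}$. The unitary substitution $f(y)\mapsto e^{s/2}f(e^s)$ turns it into convolution with $\pm\frac i\pi\,\mathrm{p.v.}\,(\sinh(s/2))^{-1}$, which is the Fourier multiplier $\pm2\tanh\pi\tau$. Its spectrum is therefore $[-2,2]$, and that of $F+F^*$ is $[2\cos2\pi\alpha,2]$.

The reflection $y\mapsto-y$ conjugates $F$ to $S_q^*S_p^*$, which is unitarily equivalent to $S_p^*S_q^*=F^*$. So the spectrum of $F$ is invariant under complex conjugation, and it equals $\{e^{i\vartheta}:|\vartheta|\leq2\pi\|\alpha\|\}$. Squaring gives the result.
\end{proof}

\section{Wave packet resolution of the trace}

We next express traces through the packets $\psi_w$. From now on, integrals in $w$ are restricted to $x\in G$. Plancherel's formula in $\xi$ gives
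\[
\int|\la u,\psi_w\ra|^2dw=\int\zeta|u|^2dy,\qquad \zeta(y)=\int_G|g(y-x)|^2dx .
\]
Here $0\leq\zeta\leq1$, and $\zeta=1$ outside $G_0=\{y:\min_q|y_q|\leq3\}$. Thus every trace class operator $B$ satisfies
\begin{equation}\label{frame}
\int\la B\psi_w,\psi_w\ra\,dw=\Tr(\zeta B).
\end{equation}
The heat kernel controls what this formula misses.

\begin{lemma}\label{heat}
We have $\Tr e^{-H/E}\leq(1+o(1))E^{2N}$ and $\Tr(\one_{G_0}e^{-H/E})\leq CE^{2N-1}$.
\end{lemma}

\begin{proof}
For a measurable set $\Omega$, the trace of $\one_\Omega e^{-H/E}$ is the squared Hilbert--Schmidt norm of $\one_\Omega e^{-H/2E}$. By \eqref{dia} and Mehler's formula it is at most
\[
\big(2\pi\sinh(1/E)\big)^{-N}\int_\Omega e^{-\tanh(1/2E)|y|^2}dy .
\]
Take $\Omega=\CC^N$ and $\Omega=G_0$. The latter is a finite union of bounded-width neighborhoods of subspaces of real codimension two.
\end{proof}

\begin{lemma}\label{volume}
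In the ball $|w|\leq2\sqrt E$, the points that are neither regular nor grazing have measure $O(\rho^4E^{2N-1})$. The integral of $1/A_p+1/d$ over the grazing points in this ball is $O(\rho E^{2N-1}\log E)$.
\end{lemma}

\begin{proof}
For $p\neq q$ the linear map $w\mapsto(a_p,b_p,a_q,b_q)$ is onto $\CC^4$. Passing to polar coordinates, we see that the image of $dw$ on the ball under $w\mapsto(A_p,r_p,A_q,r_q)$ is at most
\[
CE^{2N-4}A_p^2A_q^2\,dA_p\,dr_p\,dA_q\,dr_q\quad\text{on }[0,C\sqrt E]^4 .
\]
Hence the set $\{r_p<3\rho,\ r_q<\rho^2\}$ has measure $O(\rho^3E^{2N-1})$. The set $\{|x_p|<\rho^2\}$ has measure $O(\rho^4E^{2N-1})$. This proves the first claim. For the second, use $1/d\leq\sum_{q\neq p}1/r_q$ and integrate $1/A_p+1/r_q$ against the same density over $r_p<3\rho$, $r_q\geq1$.
\end{proof}

\section{Counting the eigenvalues}

We first count eigenvalues up to energy $E$. At the end of the section we pass to unit intervals.

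\subsection{Eigenvalues away from the linear levels}

\begin{proposition}\label{upper}
The number of $E_j\leq E$ with $\dist(E_j,\Lambda)>E^{-\nu}$ is $O(E^{2N-1+4\varepsilon})$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projection of $H$ on $\{\lambda\leq E:\dist(\lambda,\Lambda)>E^{-\nu}\}$. The number in question is at most $\Tr\Pi$. Since $\Pi\leq e\cdot e^{-H/E}$, formula \eqref{frame} and Lemma \ref{heat} give
\[
\Tr\Pi\leq\int\|\Pi\psi_w\|^2dw+O(E^{2N-1}).
\]
For $|w|\geq2\sqrt E$, \eqref{energy} gives $\|\Pi\psi_w\|\leq C_l|w|^{-l}$, so this region is negligible. By the spectral theorem,
\[
\|\Pi\psi\|\leq E^\nu\|(U-e^{-2\pi i\alpha k})\psi\|\qquad\text{for all }\psi\in L^2,\ k\in\cK .
\]
By Proposition \ref{split}, $\|\Pi\psi_w\|$ is therefore negligible at regular points, and
\[
\|\Pi\psi_w\|^2\leq C\rho^2(1/A_p+1/d)
\]
at grazing points. At the other points we use $\|\Pi\psi_w\|\leq1$. By Lemma \ref{volume}, the integral is $O(\rho^4E^{2N-1})$.
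\end{proof}

\subsection{Holonomy and the sizes of the clusters}

\begin{proposition}\label{szego}
Let $t\in\Lambda$, and let $J=(t-\delta,t+\delta)$ be so short that its closure contains no other point of $\Lambda$ and $\delta<1/2$. Then
\[
\cN\big((J+\ZZ)\cap[0,E]\big)=\big(\omega(t)+o(1)\big)\frac{E^{2N}}{N!\,(2N)!}.
\]
\end{proposition}

\begin{proof}
Fix $l\in\ZZ$. By \eqref{frame} and Lemma \ref{heat},
\[
\sum_je^{-E_j/E}e^{-2\pi ilE_j}=\Tr(PU^le^{-H/E})=\int\la PU^le^{-H/E}\psi_w,\psi_w\ra\,dw+O(E^{2N-1}).
\]
Fix a large $R$ and let $\Omega$ be the set of regular points with $|w|\leq R\sqrt E$. For $x\in G$ the permuted copies of $B(x,1)$ are disjoint, so $\la P\psi_w,\psi_w\ra=1/N!$. By \eqref{energy} and Proposition \ref{split}, the integrand on $\Omega$ equals
\[
\frac1{N!}\,e^{-|w|^2/2E}\,e^{-2\pi il\alpha\sigma(w)}+o(1).
\]
Everywhere its modulus is at most $\la e^{-H/E}\psi_w,\psi_w\ra$. The total integral of this function is at most $(1+o(1))E^{2N}$, by Lemma \ref{heat}. Its integral over $\Omega$ is $(1-\delta_R+o(1))E^{2N}$, where $\delta_R\to0$ as $R\to\infty$, because $\int_{\CC^{2N}}e^{-|w|^2/2E}dw=E^{2N}$ and regular points fill a proportion $1-o(1)$ of the ball. So the complement of $\Omega$ contributes at most $(\delta_R+o(1))E^{2N}$.

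The function $\sigma$ is homogeneous of degree zero, and $e^{-|w|^2/2}=e^{-|a|^2-|b|^2}$ is the Gaussian weight in \eqref{weights}. Letting $R\to\infty$, we find
\[
E^{-2N}\sum_je^{-E_j/E}e^{-2\pi ilE_j}\longrightarrow\frac1{N!}\sum_{k\in\cK}\omega_ke^{-2\pi il\alpha k}.
\]
This says that a family of positive measures on $\RR/\ZZ$ converges weakly. The limit does not charge the endpoints of $J$, so
\[
E^{-2N}\sum_{E_j\in J+\ZZ}e^{-E_j/E}\longrightarrow\omega(t)/N!.
\]
Karamata's Tauberian theorem \cite[XIII.5]{Fel} gives the claim.
\end{proof}

\subsection{Eigenvalues between the linear levels}

\begin{proposition}\label{lower}
Let $\alpha\notin\ZZ$ and let $I\subset(-M\|\alpha\|,M\|\alpha\|)$ be a nonempty open interval. Then $\cN\big((I+\ZZ)\cap[0,E]\big)\geq cE^{2N-1}$ for large $E$.
\end{proposition}

\begin{proof}
The intervals $k\|\alpha\|+(-2\|\alpha\|,2\|\alpha\|)$ with $k\in\cK$, $|k|\leq M-2$, cover $(-M\|\alpha\|,M\|\alpha\|)$, and $\alpha\equiv\pm\|\alpha\|$ modulo $1$. By Lemma \ref{arc} we can therefore choose $k$ so that the open set $e^{-2\pi iI}$ of the unit circle meets the spectrum of $V$. The vectors $T(z)g$ span a dense subspace. So there is $z_0$ such that the spectral measure of $V$ in the state $T(z_0)g$ gives this set positive mass.

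We claim that there are $c,\delta>0$ such that, for large $E$,
\begin{equation}\label{mass}
\|\one_{I+\ZZ}(H)P\psi_w\|^2\geq c\quad\text{on}\quad
\Omega_E=\{\sqrt E\,w'+z:\ w'\in\Gamma,\ |w'-w_0|<\delta,\ |z-z_0|<\delta\}.
\end{equation}
If not, there are sequences as in Proposition \ref{limit} along which the left side tends to zero. By that proposition, the spectral measures of $U$ in the states $P\psi_w$ converge weakly to $1/N!$ times the measure just considered. The mass of an open set is lower semicontinuous under weak convergence, so this is a contradiction.

The set $\Omega_E$ is a $\delta$-neighborhood of a translate of $\sqrt E\,(\Gamma\cap B(w_0,\delta))$, a manifold of dimension $4N-2$. Its measure is at least $cE^{2N-1}$. By \eqref{energy}, $\|\one_{H>C_0E}\psi_w\|=o(1)$ on $\Omega_E$ if $C_0$ is large. Hence \eqref{frame} and \eqref{mass} give
\[
\Tr\big(P\one_{I+\ZZ}(H)\one_{H\leq C_0E}\big)\geq\int_{\Omega_E}\|\one_{H\leq C_0E}\one_{I+\ZZ}(H)P\psi_w\|^2dw\geq c'E^{2N-1}.
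\]
Replacing $E$ by $E/C_0$ finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

By Lemma \ref{monotone}, $\cN(n+J)$ is nondecreasing in $n$ for every bounded set $J$.

For (1), let $J=\{t\in[0,1):\dist(t,\Lambda)>n^{-\nu}\}$. Proposition \ref{upper} with $E=2n$ gives
\[
n\,\cN(n+J)\leq\sum_{n\leq n'<2n}\cN(n'+J)\leq Cn^{2N-1+4\varepsilon},
\]
and $\varepsilon$ is arbitrarily small.

For (2), take $J$ as in Proposition \ref{szego}. That proposition gives the asymptotics of the partial sums of the monotone sequence $\cN(n+J)$. Comparing $\cN(n+J)$ with its averages over $[(1-\tau)n,n]$ and $[n,(1+\tau)n]$, and then letting $\tau\to0$, we obtain
\[
\cN(n+J)=\big(\omega(t)+o(1)\big)\frac{n^{2N-1}}{N!\,(2N-1)!}.
\]
By (1), applied with exponent $\nu+1$, only $o(n^{2N-1})$ of these eigenvalues are farther than $n^{-\nu}$ from $n+t$.

For (3), Proposition \ref{lower} and monotonicity give
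\[
(n+C)\,\cN(n+I)\geq\sum_{n'\leq n}\cN(n'+I)\geq c\,n^{2N-1}.
\]
This completes the proof of Theorem \ref{main}. \qed

\section{An application to level spacings}

Level repulsion has been reported in the computed spectra of a few anyons; see the discussion in \cite{DMV}. Spacings are meaningful only after the states have been sorted by symmetry. Here the relevant labels are the two quantum numbers of the center of mass, the relative angular momentum and the number of radial excitations. Each takes $O(n)$ values at energy $n$, which gives $O(n^4)$ classes. The following precise form of the corollary in the introduction shows that almost all spacings at high energy are smaller than any power of the energy.

\begin{corollary}
Partition the eigenvalues in $[n,n+1)$, listed with multiplicity, into $O(n^4)$ classes, and order each class. There are $(1+o(1))n^{2N-1}/(N!(2N-1)!)$ gaps between consecutive members of a class. For all $\varepsilon,\nu>0$, at most $O(n^{2N-2+\varepsilon})$ of them exceed $2n^{-\nu}$.
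\end{corollary}

\begin{proof}
Taking $l=0$ in the proof of Proposition \ref{szego} gives the Weyl law for $\cN([0,E])$. By monotonicity, as above, $[n,n+1)$ contains $(1+o(1))n^{2N-1}/(N!(2N-1)!)$ eigenvalues. The number of gaps differs from this by $O(n^4)$, and $4\leq2N-2$.

A gap larger than $2n^{-\nu}$ either has an endpoint counted in Theorem \ref{main}(1), or joins the $n^{-\nu}$-neighborhoods of two different linear levels. There are $O(n^{2N-2+\varepsilon})$ gaps of the first kind, and $O(1)$ gaps of the second kind in each class.
\end{proof}

\appendix
\section{The weights for three anyons}

Let $N=3$. After removing the center of mass, $a$ and $b$ are independent standard Gaussian vectors in $\CC^2$. We have $\ell_p=e_p^T(aa^*-bb^*)e_p$, where the real unit vectors $e_p$ span three lines at mutual angles $\pi/3$.

Expand $aa^*$ in the identity and the Pauli matrices, with coefficients $|u|$ and $u\in\RR^3$, and define $u'$ from $bb^*$ in the same way. The vectors $u$ and $u'$ are independent, with density proportional to $e^{-2|u|}/|u|$. Then
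\[
\ell_p=c+v\cdot n_p,\qquad c=|u|-|u'|,\qquad v=u-u',
\]
where the $n_p$ are coplanar unit vectors at mutual angles $2\pi/3$.

For fixed $v$, use as coordinates for $u$ the numbers $s=|u|+|u'|\geq|v|$ and $c\in[-|v|,|v|]$, and the angle $\phi$ around $v$. In these coordinates $du=|u||u'|\,ds\,dc\,d\phi/(2|v|)$. Hence, given $v$, the variable $c$ is uniform on $[-|v|,|v|]$. The direction of $v$ is uniform on the sphere. With $e$ a uniformly distributed unit vector, we conclude that
\[
\omega_3=\frac12-\frac12\,\mathbf{E}\max_pe\cdot n_p
=\frac12-\frac12\cdot\frac\pi4\cdot\frac3{2\pi}\int_{-\pi/3}^{\pi/3}\cos\phi\,d\phi
=\frac12-\frac{3\sqrt3}{16}.
\]
Exchanging $a$ and $b$ gives $\omega_{-k}=\omega_k$, so $\omega_{\pm1}=3\sqrt3/16$.

\end{document}
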